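\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{exxa}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\pk}[1]{\mathbb P(#1)}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\I}[1]{\mathbb I\{#1\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\QED}{\hfill$\Box$\medskip}
\def\bar{\overline}

\begin{document}
\title{Complete Tail Expansions of Deflated Polynomial Risks\\ and Wiener Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Let $X$ be a polynomial in finitely or infinitely many Gaussian risk factors, possibly discounted by bounded random deflators. If the leading form of $X$ takes a positive value, we prove that
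\[
\pk{X>x}\sim Cx^a(\log x)^be^{-J(x)},
\]
where $a$ is rational, $b$ is a non-negative integer and the rate function $J$ is a convergent Puiseux series. The formula extends to an expansion of arbitrary order. Neither homogeneity nor non-degeneracy is assumed. In particular, we obtain the exact form of the tail of $|X|$ for every non-constant $X$ in a finite sum of Wiener chaoses. We apply the result to Value-at-Risk, norms of Gaussian processes and aggregated deflated risks.

{\bf JEL classification:} G22

{\bf MSC:} 60G70, 60G15, 60F10, 41A60, 91B30
\end{quote}

\section{Introduction}
A loss $R>0$ discounted by an independent factor $S\in(0,1)$ has present value $RS$. Suppose that $R$ is in the Gumbel max-domain of attraction (MDA) with scaling function $w$, and that $\pk{S>1-t}$ is regularly varying at $t=0$ with index $\alpha$. Hashorva, Pakes and Tang (2010) showed that
\begin{equation}\label{HPT}
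\pk{RS>x}\sim\Gamma(\alpha+1)\,\mathbb P\Big(S>1-\frac1{xw(x)}\Big)\pk{R>x}.
\end{equation}
Hashorva, Ling and Peng (2014) found the next term under second-order regular variation of both factors. For related work see D\c{e}bicki et al.\ (2018) and Engelke et al.\ (2019).

A main use of \eqref{HPT} is risk aggregation. A homogeneous function of a Gaussian vector is a power of the radius times a function of the direction, so it is itself a deflated risk. Hashorva, Ling and Peng (2014) treated linear portfolios of scale mixtures in this way. Hashorva, Korshunov and Piterbarg (2015) obtained complete expansions for non-linear homogeneous functions of Gaussian vectors. Their result needs finitely many risk factors, homogeneity, and a smooth set of maximising directions with a non-degenerate transversal Hessian. A general polynomial portfolio violates the last two conditions, and path functionals of Gaussian processes violate the first.

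The natural class to consider is that of all polynomials in a Gaussian sequence, that is, finite sums of Wiener chaoses. Exact tails in degree two go back to Zolotarev (1961). In higher degree the general results are logarithmic. Borell (1978) and Ledoux (1990) give the limit of $x^{-2/d}\log\pk{|X|>x}$ in degree $d$, and the bounds of Lata{\l}a (2006) are sharp up to constants in the exponent. Exact asymptotics are known for particular polynomials, such as the products of non-centred normal variables in Chvoinikov and \v{S}iaulys (2026). They also follow from the Laplace method when the minimisers of the rate function can be located and their degeneracy controlled; see Ellis and Rosen (1982), Ben Arous (1988) and Piterbarg and Fatalov (1995). As far as we know, the form of the tail of a general element of the third chaos has not been determined.

Our main result determines this form in every degree, to every order, and in the presence of deflators. Thus the first- and second-order regularity that is usually assumed of an aggregated risk is here a consequence of its polynomial structure. A second theorem treats finitely many, possibly dependent and non-Gaussian, risks and deflators.

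The proof splits off the radius $R$ of a large finite block of the Gaussian factors. Up to a negligible event, $\{X>x\}$ then says that $R$ exceeds an independent random threshold. This replaces the product representation behind \eqref{HPT}. The remaining Gaussian factors are integrated out, which leaves a finite-dimensional Laplace integral whose analytic phase also depends on $x$.

Several ingredients are borrowed. The Cameron--Martin shift and the reduction of a degenerate problem to finitely many dimensions belong to the Laplace method; see in particular Bolthausen (1987) and Kusuoka and Stroock (1991). Power-logarithmic expansions for a fixed analytic phase are classical; see Atiyah (1970) and Arnold et al.\ (1988). For a moving phase we use the preparation and integration theorems of Parusi\'nski (1994), Lion and Rolin (1997), Comte et al.\ (2000) and Cluckers and Miller (2011).

Section \ref{sec2} states the results, Section \ref{sec3} gives examples and Section \ref{sec4} three applications. The proofs are in Section \ref{sec5}. The Appendix states the facts on subanalytic functions that we use.

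\section{Main results}\label{sec2}
We write $\bar H(x)=\pk{X>x}$, and limits are taken as $x\to\infty$. A function is a \emph{Puiseux series} if for large $x$ it equals a convergent series $\sum_{j\ge j_0}c_jx^{-j/q}$ with $j_0\in\mathbb Z$ and $q\in\mathbb N$.

Let $\cE$ be the algebra of functions $u$ with the following property: for every $N$ there is a finite sum $u_N$ of terms
\[
c\,x^a(\log x)^b,\qquad c\in\R,\quad a\in\mathbb Q,\quad b\in\{0,1,2,\dots\},
\]
such that $u(x)=u_N(x)+O(x^{-N})$. We write $u\in\cE_+$ if in addition $u(x)\ge x^{-N}$ for some $N$ and all large $x$. This ensures that the expansion has a positive leading term.

\emph{Subanalytic} means globally subanalytic (see the Appendix). Every semialgebraic function is subanalytic, for instance a beta density with rational parameters.

Let $\xi=(\xi_i)_{i\ge1}$ be independent standard normal variables, and let $|\cdot|$ be the norm of $\ell^2$. For a symmetric tensor $f\in(\ell^2)^{\otimes k}$, let $I_k(f)$ be the multiple Wiener integral. It is normalised by $I_k(h^{\otimes k})=\mathrm{He}_k(\sum_ih_i\xi_i)$ for $|h|=1$, where $\mathrm{He}_k$ is the monic Hermite polynomial. The sums $\sum_{k\le d}I_k(f_k)$ are exactly the $L^2$-limits of polynomials of degree at most $d$ in finitely many $\xi_i$; see Janson (1997).

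Let $S$ be a bounded random vector of deflators, independent of $\xi$, with support $\mathcal S$. We assume that $S$ is constant or has a subanalytic density. A \emph{deflated polynomial risk} of degree $d\ge1$ is a random variable
\begin{equation}\label{defX}
X=\sum_{k=0}^dI_k(f_k(S)),
\end{equation}
where each $f_k(s)$ is a polynomial in $s$ whose coefficients are symmetric tensors. Constant $S$ gives an arbitrary element of a finite sum of Wiener chaoses. The conditional mean of $X$ after a shift of $\xi$ by $h\in\ell^2$, and its leading form, are
\[
\mu(s,h)=\sum_{k=0}^d\langle f_k(s),h^{\otimes k}\rangle,\qquad \mu_d(s,h)=\langle f_d(s),h^{\otimes d}\rangle .
\]
Set
\[
m=\sup_{s\in\mathcal S,\ |h|=1}\mu_d(s,h),\qquad
J(x)=\inf\Big\{\frac{|h|^2}2:\ \mu(s,h)\ge x\text{ for some }s\in\mathcal S\Big\}.
\]

\begin{theo}\label{t1}
Let $X$ be given by \eqref{defX} with $m>0$. Then $J$ is a Puiseux series, $J(x)\sim\frac12(x/m)^{2/d}$, and
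\[
e^{J}\,\bar H\in\cE_+ .
\]
In particular, there are $a\in\mathbb Q$, $\gamma>0$ and a polynomial $L$, of some degree $b\ge0$ and with leading coefficient $C>0$, such that
\begin{equation}\label{main}
\bar H(x)=x^a\big[L(\log x)+O(x^{-\gamma})\big]e^{-J(x)}\sim Cx^a(\log x)^be^{-J(x)}.
\end{equation}
\end{theo}

\begin{korr}\label{c1}
If $m>0$ and $f_{d-1}=0$, then $\exp\big(\frac12(x/m)^{2/d}\big)\bar H(x)$ belongs to $\cE_+$. In particular, an element $I_d(f)$ of a single chaos with $m>0$ satisfies
\[
\pk{I_d(f)>x}\sim Cx^a(\log x)^b\exp\Big(-\frac12\Big(\frac xm\Big)^{2/d}\Big)
\]
for some $C>0$, $a\in\mathbb Q$ and integer $b\ge0$.
\end{korr}

\begin{remark}
a) Suppose that $f_d$ does not vanish identically on $\mathcal S$. Then $m>0$ is automatic for odd $d$. For any $d$, the variable $X^2$ has the form \eqref{defX} with leading form $\mu_d^2$. So the tail of $|X|$ always has an expansion of the above type.

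b) Logarithmic factors and fractional exponents in $J$ do occur, and the condition $m>0$ cannot be omitted. See Section \ref{sec3}.

c) The constants $a$, $b$ and $C$ are determined by the finite-dimensional integral \eqref{red} below. They depend on the singularities of its phase, and we do not claim a closed formula for them.
\end{remark}

With finitely many risk factors, no condition on a leading form is needed and the factors need not be Gaussian.

\begin{theo}\label{t2}
Let $Z\in\R^n$ have density $Ae^{-B}$, where $A,B\ge0$ are subanalytic. Let $X=g(Z)$ with $g$ subanalytic, and suppose that $\bar H(x)>0$ for all $x$. Let $J(x)$ be the essential infimum of $B(Z)$ on the event $\{X>x\}$. Then $J$ is a Puiseux series and $e^J\bar H\in\cE_+$. In particular, \eqref{main} holds.
\end{theo}

The coordinates of $Z$ may be dependent. Independent normal, gamma, Weibull, Pareto, Student and beta variables with rational shape parameters are included.

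\begin{korr}\label{c2}
a) Under the assumptions of Theorem \ref{t1}, $X$ is in the Gumbel MDA with scaling function $w=J'$.

b) Let $Z$ and $g$ be as in Theorem \ref{t2}, but allow $X=g(Z)$ to be bounded above. If $X$ has no atom at its upper endpoint, then it is in the MDA of an extreme value distribution.
\end{korr}

\section{Examples}\label{sec3}
\begin{exxa}[A logarithmic factor]
Let $X=(\xi_1^2+\xi_2^2+\xi_3^2)^2-\xi_1^2\xi_2^2$. In polar coordinates, $X=R^4S$ with $S=1-\theta_1^2\theta_2^2$. The maximising directions form two crossing great circles, so they are not a manifold.

We have $\theta_1\theta_2=\frac12(1-U^2)\sin2\varphi$, where $U$ and $\varphi$ are independent and uniform on $(-1,1)$ and $(0,2\pi)$. Hence
\[
\pk{S>1-t}\sim\pi^{-1}\sqrt t\,\log(1/t),\qquad t\downarrow0 .
\]
Also $\pk{R^4>x}\sim\sqrt{2/\pi}\,x^{1/4}e^{-\sqrt x/2}$ and $xw(x)\sim\sqrt x/4$. Thus \eqref{HPT} gives
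\[
\bar H(x)\sim\frac{\log x}{\pi\sqrt2}\,e^{-\sqrt x/2}.
\]
\end{exxa}

\begin{exxa}[A fractional exponent]
Let $X=(\xi_1^2+\xi_2^2)^2-\xi_2^4+(\xi_1^2+\xi_2^2)\xi_2$. For large $r$, the maximum of $\mu$ over $|h|\le r$ is
\[
r^4+\max_{|t|\le1}(r^3t-r^4t^4)+O(r^2)=r^4+3\cdot4^{-4/3}r^{8/3}+O(r^2).
\]
Inverting, we obtain $J(x)=\frac12x^{1/2}-3\cdot4^{-7/3}x^{1/6}+O(1)$. The exponent $1/6$ is not a multiple of $1/d=1/4$. It comes from the interaction of the cubic term with the degenerate maximum of the leading form.
\end{exxa}

\begin{exxa}[The condition $m>0$]
Let $E_j=(\xi_{2j-1}^2+\xi_{2j}^2)/2$ and $X=\sum_{j\ge1}(1-E_j)/j$. This is an element of the second chaos with $m=0$. The sum $\sum_{j\le n}E_j/j$ has the law of the maximum of $n$ unit exponential variables. Therefore
\[
\bar H(x)=\exp(-e^{x-\gamma_0}),
\]
where $\gamma_0$ is Euler's constant. This tail is not of the form \eqref{main} for any Puiseux series $J$. By Theorem \ref{t2}, such behaviour requires infinitely many Gaussian factors.
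\end{exxa}

\section{Applications}\label{sec4}
\subsection{Asymptotics of Value-at-Risk}
Let $X$ be as in Theorem \ref{t1}, let $\mathrm{VaR}_p(X)$ be its $p$-quantile, and put $t=-\log(1-p)$. By \eqref{main}, $x=\mathrm{VaR}_p(X)$ satisfies
\[
J(x)=t+a\log x+b\log\log x+\log C+o(1),\qquad p\uparrow1 .
\]
In particular $x\sim m(2t)^{d/2}$. With $c=\log\big(Cm^a2^{ad/2}(d/2)^b\big)$, it follows that
\[
\mathrm{VaR}_p(X)=J^{\leftarrow}\Big(t+\frac{ad}2\log t+b\log\log t+c+o(1)\Big).
\]
For an element of a single chaos this reads
\[
\mathrm{VaR}_p(X)=m(2t)^{d/2}\Big[1+\frac d{2t}\Big(\frac{ad}2\log t+b\log\log t+c+o(1)\Big)\Big].
\]

\subsection{Norms of Gaussian processes}
Let $Z\ne0$ be a centred Gaussian element of a separable space $L^{2k}(T)$, $k\in\mathbb N$. Write $Z=\sum_i\xi_ie_i$, where the series converges in norm with all moments, and put $\sigma=\sup_{|h|=1}\|\sum_ih_ie_i\|$.

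The variable $\|Z\|^{2k}$ is an $L^2$-limit of even polynomials of degree $2k$. Its leading form is $\|\sum_ih_ie_i\|^{2k}$. Corollary \ref{c1} gives
\[
\pk{\|Z\|>x}\sim Cx^a(\log x)^b\,e^{-x^2/(2\sigma^2)}
\]
for some $C>0$, $a\in\mathbb Q$ and integer $b\ge0$. No regularity of the covariance and no knowledge of the extremal functions is required.

\subsection{Aggregation of deflated risks}
Consider the present value of the losses of $N$ periods,
\[
V_N=\sum_{k=1}^NR_kS_1\cdots S_k,\qquad S_k\in(0,1).
\]
Suppose first that the $R_k$ lie in finite sums of Wiener chaoses of the same sequence $\xi$, and that $(S_1,\dots,S_N)$ is independent of $\xi$ with a subanalytic density. The losses may be dependent, and so may the deflators. Then $V_N$ has the form \eqref{defX}. Theorem \ref{t1} expands its tail to all orders whenever $m>0$.

Suppose instead that $(R_1,S_1,\dots,R_N,S_N)$ has a joint density as in Theorem \ref{t2}. Now the losses may also depend on the deflators. Since $\max_{k\le N}V_k$ is a semialgebraic function of this vector, the ruin probability $\pk{\max_{k\le N}V_k>x}$ either vanishes for large $x$ or has a complete expansion. The same holds for $\pk{V_N>x}$, and in particular for a single product $RS$ with dependent factors.

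\section{Proofs}\label{sec5}
We begin with Laplace integrals whose phase depends on the large parameter. The facts (A1)--(A3) are stated in the Appendix.

\begin{lem}\label{lap}
Let $A$ and $B\ge0$ be subanalytic functions on a subanalytic set $D\subset(x_0,\infty)\times\R^n$ with fibres $D_x$. Suppose that for some $c>0$
\begin{equation}\label{poly}
\int_{D_x}|A|\,\I{B<t}\dd y\le(x(1+t))^c,\qquad x>x_0,\ t>0 .
\end{equation}
Then $u(x)=\int_{D_x}Ae^{-B}\dd y$ belongs to $\cE$. If moreover $A\ge0$ and $\int_{D_x}A\,\I{B<1}\dd y>0$ for large $x$, then $u\in\cE_+$.
\end{lem}

\noindent\textsc{Proof of Lemma} \ref{lap}. By (A2), the function $V(x,t)=\int_{D_x}A\,\I{B<t}\dd y$ is constructible. By Fubini's theorem,
\[
u(x)=\int_0^\infty e^{-t}V(x,t)\dd t .
\]
We first describe $V$ on a region $\Omega=\{x>x_1,\ t_0<t<x^\gamma\}$. For $q,N\in\mathbb N$ and $0<\gamma<1/(qN)$, put
\[
\alpha=t^{-1/q},\qquad\beta=x^{-1/q}t^N .
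\]
If $x_1$ and $t_0$ are large, then $(\alpha,\beta)$ is uniformly close to the origin on $\Omega$. Call a function \emph{normal} if, for some choice of these parameters, it vanishes on $\Omega$ or has there the form
\[
x^at^bU(\alpha,\beta),\qquad a,b\in\mathbb Q,
\]
with $U$ analytic at the origin and $U(0,0)\ne0$.

Replacing $q$ by a multiple and increasing $N$ preserves this form, because the old $\alpha,\beta$ are monomials in the new ones. So finitely many normal functions can be given the same parameters. Products of normal functions, and rational powers of the absolute values of non-zero ones, are normal.

Suppose that $a<0$, or that $a=0$ and $b\le0$. For suitable $q$ and $N$,
\[
x^at^b=\beta^{-aq}\alpha^{-q(b+aqN)}
\]
is then a monomial with non-negative integer exponents. Hence a normal function with such exponents is analytic in $(\alpha,\beta)$, and it vanishes at the origin unless $a=b=0$. This applies to every bounded normal function. It also shows, by (A1), that a subanalytic function of $x$ alone is normal.

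We claim that every subanalytic function of $(x,t)$ is normal. Prepare it as in (A3). By (A1), each of the finitely many cell walls is, for large $x$, either bounded or larger than a positive power of $x$. So a suitable $\Omega$ lies in one open cell. Let $c(x)$ be the centre of that cell, and write
\[
t-c(x)=t\Big(1-\frac{c(x)}t\Big)\quad\text{or}\quad t-c(x)=-c(x)\Big(1-\frac t{c(x)}\Big),
\]
according as $c$ is bounded or not. In both cases $t-c(x)$ is normal. The components of the map $\varphi$ in (A3) are therefore normal and bounded, hence analytic in $(\alpha,\beta)$. The value of $\varphi$ at the origin lies in the closure of $\varphi(\Omega)$, as is seen by letting first $x\to\infty$ and then $t\to\infty$. So the last factor in (A3) is analytic and non-zero at the origin, which proves the claim.

It follows that, on a suitable $\Omega$, the constructible function $V$ is a finite sum of terms
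\[
x^at^b(\log x)^j(\log t)^k\,U(\alpha,\beta).
\]
Here each $U$ is analytic on a closed polydisc that contains all the values of $(\alpha,\beta)$. For any $M$, write $U=\sum_{i<M}U_i(\alpha)\beta^i+O(\beta^M)$ and integrate against $e^{-t}$ over $(t_0,x^\gamma)$. The $i$th term gives a constant multiple of $x^{a-i/q}(\log x)^j$, up to an error smaller than every power of $x$. The remainder gives $O(x^{a-M/q}(\log x)^j)$. Since $M$ is arbitrary, the integral over $(t_0,x^\gamma)$ belongs to $\cE$.

The integral over $(x^\gamma,\infty)$ is smaller than every power of $x$, by \eqref{poly}. The integral over $(0,t_0)$ is constructible by (A2), since $e^{-t}$ is subanalytic on $[0,t_0]$. Thus $u\in\cE$.

Under the additional assumptions, $u(x)\ge e^{-1}V(x,1)$. The function $V(\cdot,1)$ is constructible and eventually positive, so it belongs to $\cE_+$. \QED

\noindent\textsc{Proof of Theorem} \ref{t1}. Dividing $X$ by $m$, we may assume that $m=1$. Put $\ve=x^{-1/d}$.

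We choose a small $\delta>0$ depending only on $d$, then a dimension $n$, and then let $\ve\to0$. The letter $K$ denotes constants that depend only on $d$. Terms $O(\cdot)$ may depend on $X$, $n$ and the order of the expansion, but are uniform in the parameter $\omega$ introduced below.

\medskip
\emph{Step 1: the threshold.} Let $\mathcal V$ be the space of polynomials of degree at most $d$ in a variable $\rho$, with the Euclidean norm of the coefficients. Put $\rho_1=(3/2)^{1/d}$. For $\tau\in[1/2,1]$, the polynomial $\tau\rho^d-1$ has $d$ simple roots, exactly one of which is positive. Hence there is $\kappa\in(0,1/4)$, depending only on $d$, with the following two properties.
\begin{itemize}
\item[(a)] Let $\mathcal U$ be the set of complex polynomials within distance $6\kappa$ of the segment $\{\tau\rho^d:\tau\in[1/2,1]\}$. The positive root continues to a holomorphic solution $r(p)$ of $p(r)=1$ on $\mathcal U$. The function $\phi=r^2/2$ and its first two derivatives are bounded by $K$ there. For real $p\in\mathcal U$ and $\rho\ge0$, the sign of $p(\rho)-1$ is that of $\rho-r(p)$.
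\item[(b)] If a real $p$ is within distance $6\kappa$ of $\tau\rho^d$ for some $\tau<1/2$, then $p<1$ on $[0,\rho_1]$.
\end{itemize}

\emph{Step 2: splitting off a radius.} Write $\ell^2=\R^n\oplus\mathcal K$ and $\xi=(R\theta,\eta)$, where $R$ and $\theta$ are the radius and the direction of $(\xi_1,\dots,\xi_n)$. The variables $R$, $\omega=(S,\theta)$ and $\eta$ are independent. Let $\nu$ be the law of $\omega$. Its support is $\mathcal S\times\mathbb S^{n-1}$.

For a symmetric $k$-tensor $f$, let $f^{[l]}$ be its projection on $(\R^n)^{\otimes(k-l)}\otimes\mathcal K^{\otimes l}$. The tensors $f_d(s)$, $s\in\mathcal S$, form a bounded subset of a finite-dimensional space. So we can fix an even $n$ with
\[
\sup_{s\in\mathcal S}\|f_d(s)-f_d^{[0]}(s)\|\le\delta .
\]
Then $\tau(\omega)=\mu_d(s,\theta)$ satisfies $1-\delta\le\max\tau\le1$.

From now on, $I_l$ denotes the multiple integral with respect to $\eta$. Let $y'$ be standard normal in $\R^n$, and define the $\mathcal V$-valued kernels
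\begin{equation}\label{gl}
g_l(\omega,\ve)=\sum_{k=l}^d\ve^{d-k}\binom kl\Big\langle f_k^{[l]}(s),\ \E{(\rho\theta+\mathrm i\ve y')^{\otimes(k-l)}}\Big\rangle,\qquad0\le l\le d .
\end{equation}
They are real and polynomial in $(\omega,\ve)$. We have
\begin{equation}\label{rep}
\ve^dX=p(\ve R),\qquad\text{where}\quad p=p(\eta)=\sum_{l=0}^d\ve^lI_l(g_l(\omega,\ve))\in\mathcal V .
\end{equation}
For kernels $h^{\otimes k}$, this follows from the binomial theorem and the identity $\mathrm{He}_k(y)=\E{(y+\mathrm iy'_1)^k}$. The general case follows by linearity and density.

At $\ve=0$ we have $g_0=\tau(\omega)\rho^d$, and $\|g_l\|\le\binom dl\delta$ for $l\ge1$. Therefore, for all sufficiently small $|\ve|$,
\begin{equation}\label{small}
|g_0-\tau(\omega)\rho^d|+\sum_{l=1}^d\|g_l\|\le K\delta .
\end{equation}
It is essential that $K$ does not depend on $n$.

For $z\in\mathcal K$ with $|z|\le2$, put $q(z)=\sum_{l=0}^d\langle g_l,z^{\otimes l}\rangle\in\mathcal V$. By \eqref{small}, we may assume that $|q(z)-\tau(\omega)\rho^d|\le K\delta\le\kappa$. The shift formula for multiple integrals gives
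\begin{equation}\label{shift}
p(\eta+z/\ve)=q(z)+\sum_{j=1}^d\ve^jY_j,\qquad
Y_j=I_j\Big(\sum_{l=j}^d\binom lj\langle g_l,z^{\otimes(l-j)}\rangle\Big).
\end{equation}
Note that $Y_1=I_1(Dq(z))$ and $\|Y_j\|_{L^2}\le K\delta$. Set
\[
\Xi=\max_{1\le j\le d}|Y_j|^{1/j}.
\]
Hypercontractivity states that $\|Y_j\|_{L^{2i}}\le(2i-1)^{j/2}\|Y_j\|_{L^2}$ for $i\ge1$; see Janson (1997, Chapter 5). It yields
\[
\E{e^{M|Y_j|^{2/j}}}\le\sum_{i\ge0}\big(2eM\|Y_j\|_{L^2}^{2/j}\big)^i .
\]
Take $M=\max(2K_0,20/\kappa^2)$, where $K_0$ is the constant in \eqref{Lam} below, which depends only on $d$. For small $\delta$ we obtain
\begin{equation}\label{expm}
\E{e^{M\Xi^2}}\le2d,\qquad\pk{\ve\Xi>\kappa}\le2d\,e^{-20/\ve^2}.
\end{equation}
On the event $\{\ve\Xi\le\kappa\}$, the sum over $j$ in \eqref{shift} has norm at most $2\kappa$.

\medskip
\emph{Step 3: the phase.} Let $\Theta=\{\omega\in\mathcal S\times\mathbb S^{n-1}:\tau(\omega)\ge1/2\}$, which is compact and subanalytic. For $\omega\in\Theta$, define
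\[
\Phi(\omega,\ve)=\min_{|z|\le2}\Big[\phi(q(z))+\frac{|z|^2}2\Big].
\]
By (a) and \eqref{small}, the first two derivatives of $\phi\circ q$ have norm at most $K\delta\le1/2$. The function in brackets is therefore strictly convex. Its minimiser $z=z(\omega,\ve)$ is the unique fixed point of the contraction $z\mapsto-\nabla(\phi\circ q)(z)$. In particular,
\begin{equation}\label{stat}
|z|\le K\delta,\qquad I_1(z)=-\phi'(q(z))Y_1 .
\end{equation}
By the analytic implicit function theorem in Hilbert space, $z$ and $\Phi$ are analytic in a neighbourhood of $\Theta\times[-\ve_0,\ve_0]$ for some $\ve_0>0$. Moreover,
\[
\big|\Phi(\omega,\ve)-\tfrac12\tau(\omega)^{-2/d}\big|\le K\delta .
\]
Put $\Phi_*(\ve)=\min_\Theta\Phi(\cdot,\ve)$ and $c_0=(\rho_1^2-1)/4$. For small $\delta$,
\begin{equation}\label{gap}
\Phi\le3,\qquad\Phi_*\le\rho_1^2/2-c_0,
\end{equation}
and every minimiser of $\Phi(\cdot,\ve)$ satisfies $\tau(\omega)>1/2$.

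Directions outside $\Theta$ are negligible. Indeed, take $z=0$ in \eqref{shift}. By (b), if $\omega\notin\Theta$ and $\ve\Xi\le\kappa$, then $X>x$ forces $\ve R>\rho_1$. So \eqref{expm} and \eqref{gap} give
\begin{equation}\label{out}
\pk{X>x,\ \omega\notin\Theta}=O\big(\ve^{2-n}e^{-(\Phi_*+c_0)/\ve^2}\big).
\end{equation}

\emph{Step 4: integrating out $R$ and $\eta$.} Fix $\omega\in\Theta$, let $z=z(\omega,\ve)$, and write $q=q(z)$. Since $n$ is even, for real $p\in\mathcal U$ we have
\[
\pk{p(\ve R)>1}=\pk{R>r(p)/\ve}=\ve^{2-n}\,T(\phi(p),\ve)\,e^{-\phi(p)/\ve^2},
\qquad T(v,\ve)=\sum_{0\le j<n/2}\ve^{n-2-2j}\frac{v^j}{j!}.
\]
We shift $\eta$ by $z/\ve$. By the Cameron--Martin formula, this introduces the weight
\[
\exp\Big(-\frac{I_1(z)}\ve-\frac{|z|^2}{2\ve^2}\Big),
\]
whose $L^2$-norm is $e^{|z|^2/(2\ve^2)}\le e^{2/\ve^2}$. By the Cauchy--Schwarz inequality and \eqref{expm}, the event $\{\ve\Xi>\kappa\}$ contributes $O(e^{-8/\ve^2})$.

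For complex $t$ with $|t|\Xi\le2\kappa$, put $W(t)=\sum_{j=1}^dt^jY_j$. Then
\[
|W(t)|\le2|t|\Xi\le4\kappa,\qquad|W(t)-tY_1|\le2|t|^2\Xi^2 .
\]
In particular $q+W(t)\in\mathcal U$. By (a), the function
\[
\Lambda(t)=t^{-2}\big[\phi(q+W(t))-\phi(q)-t\phi'(q)Y_1\big]
\]
is holomorphic in this disc and satisfies
\begin{equation}\label{Lam}
|\Lambda(t)|\le K_0\Xi^2,
\end{equation}
with $K_0$ depending only on $d$. Let $\Psi(t)=T(\phi(q+W(t)),\ve)e^{-\Lambda(t)}$. Combining \eqref{rep}, \eqref{shift} and \eqref{stat}, we obtain
\[
\pk{X>x\mid\omega}=\ve^{2-n}e^{-\Phi/\ve^2}\,\E{\Psi(\ve)\I{\ve\Xi\le\kappa}}+O(e^{-8/\ve^2}).
\]

In the disc, $\Psi$ is $O(e^{K_0\Xi^2})$. By Cauchy's estimates, its Taylor coefficients at $t=0$ satisfy $\Psi_j=O(\Xi^je^{K_0\Xi^2})$. Considering the cases $\ve\Xi\le\kappa$ and $\ve\Xi>\kappa$ separately, we find that for every $N\ge1$
\[
\Psi(\ve)\I{\ve\Xi\le\kappa}-\sum_{j<N}\ve^j\Psi_j=O\big((\ve\Xi)^Ne^{K_0\Xi^2}\big).
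\]
The right-hand side has mean $O(\ve^N)$ by \eqref{expm}. Since $\Phi\le3$, we conclude that
\begin{equation}\label{cond}
\pk{X>x\mid\omega}=\ve^{2-n}e^{-\Phi(\omega,\ve)/\ve^2}\Big[\sum_{j<N}\ve^jA_j(\omega,\ve)+O(\ve^N)\Big],
\qquad A_j=\E{\Psi_j}.
\end{equation}

We check that each $A_j$ is analytic near $\Theta\times[-\ve_0,\ve_0]$. We have $\Psi_j=e^{-\Lambda(0)}\Pi_j$, where
\[
\Lambda(0)=\phi'(q)Y_2+\tfrac12\phi''(q)[Y_1,Y_1]
\]
(with $Y_2=0$ if $d=1$). The factor $\Pi_j$ is a polynomial in the coordinates of $Y_1,\dots,Y_d$, with coefficients holomorphic in $(q,\ve)$.

The polynomial $q$ and the kernels of the $Y_l$ extend holomorphically to complex $(\omega,\ve)$ close to any given real point. There the bounds $|q-\tau\rho^d|\le K\delta$ and $\|Y_l\|_{L^2}\le K\delta$ persist with a doubled constant, so we may assume that \eqref{expm} and \eqref{Lam} still hold. By hypercontractivity, the $Y_l$ are holomorphic with values in every $L^i$, $i<\infty$. Hence each term of
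\[
A_j=\sum_{i\ge0}\frac{(-1)^i}{i!}\E{\Lambda(0)^i\Pi_j}
\]
is holomorphic. The partial sums are bounded by $\E{|\Pi_j|e^{K_0\Xi^2}}\le\sqrt{2d}\,\|\Pi_j\|_{L^2}$, which is locally bounded. Montel's theorem shows that $A_j$ is holomorphic.

Finally, $A_0=T(\phi(q),\ve)\E{e^{-\Lambda(0)}}$ is positive and continuous on $\Theta\times[-\ve_0,\ve_0]$. So it is bounded away from zero.

\medskip
\emph{Step 5: the finite-dimensional integral.} Put $B=(\Phi(\omega,\ve)-\Phi_*(\ve))/\ve^2\ge0$. By \eqref{out} and \eqref{cond}, for every $N\ge1$,
\begin{equation}\label{red}
e^{\Phi_*/\ve^2}\,\bar H(x)=\sum_{j<N}\ve^{2-n+j}\int_\Theta A_j(\omega,\ve)\,e^{-B}\,\nu(\mathrm d\omega)+O(\ve^{2-n+N}).
\end{equation}
By (A1), the functions $A_j$, $\Phi$, $\Phi_*$ and $B$ are subanalytic in $(x,\omega)$ for large $x$. Writing $\theta=y/|y|$ with $y$ uniform in the unit ball turns integrals against $\nu$ into Lebesgue integrals with an integrable subanalytic weight. The $A_j$ are bounded, so \eqref{poly} holds. By Lemma \ref{lap}, every integral in \eqref{red} belongs to $\cE$. Since $N$ is arbitrary, so does the left-hand side.

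A minimiser of $\Phi(\cdot,\ve)$ has $\tau>1/2$ and lies in the support of $\nu$. Hence $\nu(\Theta\cap\{B<1\})>0$, and Lemma \ref{lap} gives $\int_\Theta A_0e^{-B}\dd\nu\in\cE_+$. By \eqref{cond} with $N=1$, for large $x$,
\[
e^{\Phi_*/\ve^2}\bar H(x)\ge\tfrac12\,\ve^{2-n}\int_\Theta A_0e^{-B}\dd\nu .
\]
Therefore $e^{\Phi_*/\ve^2}\bar H\in\cE_+$.

\medskip
\emph{Step 6: identifying the exponent.} Define $\hat g_l$ by deleting the term $\mathrm i\ve y'$ in \eqref{gl}. Construct $\hat q$, $\hat\Phi$ and $\hat\Phi_*$ from these kernels as before. They also satisfy \eqref{small} and \eqref{gap}, and $\hat\Phi_*$ is subanalytic.

Odd moments of $y'$ vanish, so $\hat g_l-g_l=O(\ve^2)$. Hence $\hat\Phi_*-\Phi_*=O(\ve^2)$. Moreover,
\[
\hat q(z)(\rho)=\ve^d\mu\big(s,(\rho\theta+z)/\ve\big).
\]
Thus $\ve^2J(x)$ is the infimum of $(\rho^2+|z|^2)/2$ over all $\omega$, $z$ and $\rho\ge0$ with $\hat q(z)(\rho)\ge1$.

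For $\omega\in\Theta$ and $|z|\le2$, the constraint is $\rho\ge r(\hat q(z))$ by (a). These points therefore give the infimum $\hat\Phi_*$. All other admissible points have $|z|>2$ or, by (b), $\rho>\rho_1$. By \eqref{gap} they give larger values. Consequently
\[
J(x)=\hat\Phi_*(\ve)/\ve^2,
\]
which is a Puiseux series by (A1).

The difference $J-\Phi_*/\ve^2$ is a bounded Puiseux series. Its exponential is thus a Puiseux series with a positive limit, and Step 5 gives $e^J\bar H\in\cE_+$. Finally, the supremum of $\mu(s,h)$ over $s\in\mathcal S$ and $|h|\le r$ is $mr^d+O(r^{d-1})$ as $r\to\infty$. This gives $J(x)\sim\frac12(x/m)^{2/d}$. \QED

\noindent\textsc{Proof of Corollary} \ref{c1}. If $f_{d-1}=0$, the last supremum is $mr^d+O(r^{d-2})$. Hence $J(x)-\frac12(x/m)^{2/d}$ is a bounded Puiseux series. Its exponential and the reciprocal of its exponential both belong to $\cE_+$. \QED

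\noindent\textsc{Proof of Theorem} \ref{t2}. By (A1), $J(x)$ is the infimum of those $t$ for which the set $\{A>0,\ g>x,\ B<t\}$ has non-empty interior. So $J$ is finite and subanalytic, hence a Puiseux series. With $D_x=\{A>0,\ g>x,\ B\ge J(x)\}$,
\[
e^{J(x)}\bar H(x)=\int_{D_x}Ae^{-(B-J(x))}\dd y .
\]
The non-decreasing function $V_0(t)=\int A\,\I{B<t}\dd y\le e^t$ is constructible by (A2), so it grows at most polynomially. The integral in \eqref{poly}, with $B-J(x)$ in place of $B$, is at most $V_0(J(x)+t)$. Thus \eqref{poly} holds. The positivity assumption of Lemma \ref{lap} holds by the definition of $J$, and the claim follows. \QED

\noindent\textsc{Proof of Corollary} \ref{c2}. Suppose that \eqref{main} holds and $J(x)\to\infty$. Differentiating the Puiseux series shows that $J'$ is regularly varying and $xJ'(x)\to\infty$. Hence
\[
\frac{\bar H(x+v/J'(x))}{\bar H(x)}\to e^{-v}
\]
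locally uniformly in $v\in\R$. This proves a).

It also proves b) when $X$ is unbounded above and $J\to\infty$. If $X$ is unbounded above and $J$ is bounded, then $\bar H(x)\sim C'x^a(\log x)^b$. Since $b\ge0$ and $\bar H\to0$, we have $a<0$, and $X$ is in the Fr\'echet MDA.

If $X$ has a finite upper endpoint $x_H$ without an atom, apply these two cases to $1/(x_H-X)$. In the Fr\'echet case, $X$ is in the Weibull MDA. In the Gumbel case, $X$ is in the Gumbel MDA with scaling function $y^2J'(y)$, where $y=1/(x_H-x)$. \QED

\section{Appendix}
A set or function is globally subanalytic if it is definable in the real field expanded by the restrictions of analytic functions to compact cubes. We use the following published facts.

\medskip
\noindent{\bf (A1)} (van den Dries (1986), van den Dries and Miller (1996).) Semialgebraic functions are subanalytic. So is the restriction to a compact subanalytic set of a function that is analytic in a neighbourhood of that set. The class is stable under Boolean operations, projections and composition, and under fibrewise infima, interiors and closures. A subanalytic set with empty interior has Lebesgue measure zero. A subanalytic function of one variable is a Puiseux series near infinity.

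\medskip
\noindent{\bf (A2)} (Cluckers and Miller (2011, Theorem 1.3), extending Comte et al.\ (2000).) A function is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. Let $F$ be constructible on $D\times\R^n$, with $D$ subanalytic. If $F(x,\cdot)$ is integrable for every $x\in D$, then $x\mapsto\int F(x,y)\dd y$ is constructible.

By (A1), a constructible function of one variable is, for large $x$, a polynomial in $\log x$ whose coefficients are Puiseux series. It therefore belongs to $\cE$, and to $\cE_+$ if it is eventually positive.

\medskip
\noindent{\bf (A3)} (Parusi\'nski (1994), Lion and Rolin (1997); see also Cluckers and Miller (2011).) Let $F$ be a subanalytic function on a subanalytic subset of $\R^2$. Its domain has a finite partition into subanalytic cells such that on each open cell
\[
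F(x,t)=a(x)\,|t-c(x)|^r\,U(\varphi(x,t)).
\]
Here $a$ and the centre $c$ are subanalytic, $t\ne c(x)$ on the cell, and $r\in\mathbb Q$. The map $\varphi$ is bounded and has finitely many components, each of the form $b(x)|t-c(x)|^{r'}$ with $b$ subanalytic and $r'\in\mathbb Q$. The function $U$ is analytic and positive in a neighbourhood of the closure of the image of $\varphi$.

\end{document}
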